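\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}
\newcommand{\cC}{{\cal C}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{{\bf Election in Optimal Time with an Optimal Number\\ of Messages in Anonymous Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leader election asks the nodes of a network to single out one of them. In synchronous networks with $n$ nodes, $m$ edges and diameter $D$, it needs $\Omega(D)$ rounds and $\Omega(m)$ messages. Kutten, Pandurangan, Peleg, Robinson and Trehan (JACM 2015) asked whether a randomized algorithm can meet both bounds at once in all networks. We show that the answer depends on the initial knowledge of the nodes and on the sense in which the bounds have to hold.

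In expectation, the answer is yes. We give an algorithm for arbitrary anonymous networks with expected time $O(D)$ and $O(m)$ expected messages, whose only knowledge is a constant-factor estimate of $n$. This amount of knowledge is necessary: for networks with at most $N$ nodes, the minimum size of advice that permits both bounds is $\log\log N\pm O(1)$.

With high probability, the answer is no, even on a ring of known size. There, election in time $O(D)$ takes $\Theta(n\log\log n)$ messages, and election with $O(n)$ messages takes time $n^{1+\Omega(1)}$. We determine the whole tradeoff between time and messages on such rings, for both randomized and deterministic algorithms. In particular, deterministic election in linear time, with labels from a range $n^c$, $c\ge3$, takes $\Theta(n\sqrt{\log n})$ messages.
\end{abstract}

\section{Introduction}

{\bf Background.}
In leader election, the nodes of a network have to agree on one node. Dieudonn\'e and Pelc \cite{DP} asked how much the nodes of an anonymous network must know in advance in order to do this in a given time. They found that very little knowledge is needed once the time sufficiently exceeds the diameter. Their model does not charge for communication, and their algorithms use every edge in every round.

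When messages are counted, it was not known whether optimal time can be combined with optimal communication. For randomized algorithms, Kutten et al.\ \cite{KPPRT} proved the lower bounds $\Omega(D)$ on time and $\Omega(m)$ on messages, and asked whether one algorithm can match both in all networks. The problem was posed again in \cite{KMPP}. We study the two questions together.

\medskip\noindent
{\bf Model and Problem Description.}
A network is a simple connected undirected graph $G$ with $n\ge3$ nodes, $m$ edges and diameter $D$. A node distinguishes its edges by local port numbers and initially knows nothing about its neighbors. Nodes start together and work in synchronous rounds. In a round, a node may send one message on each of its edges, and it may also stay silent. Nodes have private random bits, unless the algorithm is said to be deterministic. Networks are anonymous, unless they are said to be {\em labeled}, in which case each node knows its own distinct label.

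In our algorithms one node declares itself the leader and announces this by flooding. Every other node outputs the first port of a shortest path to the leader and halts. If long messages are allowed, the announcement can record its route, and each node obtains the entire path, as required in \cite{DP}. Our lower bounds allow messages of any length and hold for the weakest form of the task: an execution {\em elects by time $T$} if exactly one node has declared itself the leader after $T$ rounds.

We describe knowledge in two ways. In the first, nodes get positive integers $L$ and $N$ with $L\le n\le N$, and we put $K=\lceil N/L\rceil$. In the second, nodes know a bound $N\ge n$ and get {\em advice}, as in \cite{DP}. This is one binary string, common to all nodes, chosen by an oracle that sees the network but not the random bits. Our problem is the following.
\begin{quotation}
\noindent
What knowledge, if any, permits election in time $O(D)$ with $O(m)$ messages in all networks?
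\end{quotation}
The bounds may be required in expectation, or {\em with high probability}, i.e., with probability at least $1-n^{-c}$ for some constant $c>0$.

\medskip\noindent
{\bf Our results.}
We first consider bounds in expectation. We give an algorithm that uses $O(m)$ messages and time $K^{O(1)}D$, and another that uses time $O(D)$ and $O(m\log(2K))$ messages. Hence {\em a constant-factor estimate of $n$ suffices to be optimal in both measures, in every network}. Both algorithms use messages of $O(\log N)$ bits. They are always correct in labeled networks, and correct with high probability in anonymous ones.

The dependence on $K$ cannot be removed: time $\tau D$, for $\tau\ge2$, requires $\Omega(\log K/\log\tau)$ messages per edge in some networks. With $a$ bits of advice, the cost of optimal time is $\Theta(1+2^{-a}\log N)$ messages per edge, and the cost of optimal communication is a slowdown by a factor $N^{\Theta(2^{-a})}$. Thus $\log\log N\pm O(1)$ bits are necessary and sufficient to have both.

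We then show that {\em no algorithm achieves time $O(D)$ and $O(m)$ messages with high probability}, even if the map of the network is known. For rings of known size $n$, for infinitely many $n$, we determine the optimal number of messages for election in time $O(\tau n)$. It is $\Theta(nF_1)$ for randomized algorithms that may fail or exceed these bounds with probability $\delta\le10^{-3}$. It is $\Theta(nF_2)$ for deterministic algorithms with labels from a range of size $U\ge n^3$. Here
\begin{equation}\label{F}
F_1=\min\Big\{\log n,\ \log\Big(2+\frac{\log(1/\delta)}{\log\tau}\Big)\Big\},\qquad
F_2=\min\Big\{\log n,\ \sqrt{\log U},\ 1+\frac{\log U}{\log\tau}\Big\}.
\end{equation}
For constant $\tau$ and polynomial $1/\delta$ and $U$, this gives $\Theta(n\log\log n)$ and $\Theta(n\sqrt{\log n})$ messages, respectively. Sending $O(m)$ messages with high probability remains impossible when time is bounded by $O(D)$ only in expectation. The method also gives a message lower bound for the deterministic anonymous setting of \cite{DP}.

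\medskip\noindent
{\bf Related work.}
The feasibility of deterministic election in anonymous networks was characterized in \cite{YK}. Its time was studied as a function of specific knowledge in \cite{FP}, and as a function of the size of advice in \cite{DP,GMP,GoMP}. Randomized election in anonymous networks goes back to Itai and Rodeh \cite{IR}. They showed that some bound on the size is needed, and obtained linear expected cost on synchronous rings of known size.

In arbitrary labeled networks, Peleg \cite{Pe} obtained time $O(D)$ with $O(mD)$ messages. The work closest to ours is \cite{KPPRT}. With known $n$ and time $O(D)$, its algorithms are correct with high probability and send $O(m\log\log n)$ messages in expectation, or $O(m\log n)$ messages with high probability. They reach $O(m)$ messages if a constant error probability is accepted, if the graph has at least $n^{1+\epsilon}$ edges, or, in expectation, if $D$ is known as well. Our algorithm needs none of these assumptions. It grows clusters with random start times, an idea taken from low-diameter decompositions \cite{LS,MPX}.

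For synchronous rings, Frederickson and Lynch \cite{FL} proved that $\Omega(n\log n)$ messages are needed by deterministic algorithms that are comparison-based, or that are time-bounded and have a label range far larger than polynomial. Bounds of this order for highly symmetric anonymous rings appear in \cite{ASW}. Waiting can replace communication \cite{FL,OS}, and the upper bound behind the last term of $F_2$ is of this known kind. Schmeltz \cite{Sc} proved tradeoffs between time and the number of transmitted bits. We know of no earlier superlinear message bound for linear-time election on rings of known size that applies to randomized algorithms, or to unrestricted algorithms with a polynomial label range. Our proof builds long segments from short ones, as Burns \cite{Bu} did for asynchronous rings. It also selects a popular time at each stage, as was done for cliques in \cite{KRTZ}.

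\section{Preliminaries}

Logarithms are to base 2, and $\ln$ is the natural logarithm. We write $\cC_n$ for the $n$-node ring in which port 0 always leads clockwise.

In lower bounds, we view an algorithm as deterministic, with each node holding an independent, identically distributed {\em seed}. The seed consists of the random bits of the node, or of a random label, or of both. The behavior of an algorithm on inputs for which it was not designed is fixed arbitrarily. The {\em history} of a node at time $t$ consists of its seed and of everything it received in rounds $1,\dots,t$. It determines the decisions of the node up to time $t$ and its messages in round $t+1$. An edge is {\em used} in a round if it carries a message in that round.

The following proposition shows that a ring cannot elect by short-range communication alone.

\begin{proposition}\label{silence}
Let $n$ be divisible by $8$. Suppose that an algorithm elects in $\cC_n$ by time $T$ with probability at least $24/25$. Run it in $\cC_{n'}$, where $n'\ge n$, with the same knowledge and the same distribution of seeds. Then each edge is used in some round $r$, $n/8<r\le T$, with probability at least $1/600$.
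\end{proposition}

\begin{proof}
Let $p$ be this probability, which is the same for all edges, and let $t=n/8$. Consider an arc of $n/4$ nodes. Its histories at time $t$ depend on $n/2$ consecutive seeds, and have the same distribution in both rings. Continue the execution of the arc from time $t$ in isolation, delivering nothing to it from outside. Call the arc {\em closed} if it then sends nothing outside up to time $T$. If both of its boundary edges are unused in rounds $t+1,\dots,T$ of the real execution in $\cC_{n'}$, then it is closed. Hence it is closed with probability at least $1-2p$.

Divide $\cC_n$ into four such arcs. Let $X_j$ be the number of leaders declared by time $T$ in the isolated execution of arc $j$. When all arcs are closed, the isolated executions coincide with the real one. Thus $\Pr[\sum_jX_j=1]\ge1-\zeta$, where $\zeta=1/25+8p$, and we may assume $\zeta\le1$. By symmetry, $\Pr[X_j\ge1]\ge(1-\zeta)/4$. The variables $X_1$ and $X_3$ depend on disjoint sets of seeds, so $\zeta\ge(1-\zeta)^2/16$. This gives $\zeta\ge1/18$ and $p\ge1/600$.
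\end{proof}

Our algorithms use two standard subroutines. The first, {\tt Waves}, is flooding with extinction and echo \cite{Tel}, with random ranks as in \cite{KPPRT}. Each candidate draws a rank from $\{1,\dots,N^3\}$, with ties broken by labels, and starts a wave. A node joins and relays a wave only if it is the best one that the node has seen. It reports to its parent when all its other neighbors have reported or have joined this wave under another parent. A candidate wins when this condition holds for all its neighbors, which is possible only if every node has joined its wave.

\begin{proposition}[cf.\ \cite{KPPRT}]\label{waves}
If $z\ge1$ candidates start {\tt Waves} simultaneously in a labeled network, then exactly one wins. This takes $O(D)$ rounds and $O(m\log(2z))$ expected messages.
\end{proposition}

Indeed, list the candidates by their distance from a node $v$. Then $v$ can join the $j$th wave only if it is the best among the first $j$. Given distinct ranks, this has probability $1/j$, and ranks are distinct with probability at least $1-1/N$.

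The second subroutine, {\tt Duel}$(r)$, is the doubling method of \cite{HS} for rings of known size. It starts with between 1 and $n/r$ candidates with distinct labels. For $\rho=r,2r,4r,\dots$, up to the first $\rho\ge n/2$, each candidate sends its label to distance $\rho$ in both directions, and withdraws if it sees a smaller label. At most $n/\rho$ candidates survive this step, so each step costs at most $4n$ messages. Hence one candidate remains after $O(n)$ rounds and $O(n\log(2n/r))$ messages.

\section{Election with bounds in expectation}

We start with Algorithm {\tt Prune}. We describe it for labeled networks with labels of $O(\log N)$ bits, and remove the labels afterwards.

The idea is as follows. Knowing the approximate size, nodes can sample a few sources. The sample may be empty, and since $D$ is unknown, nobody can tell how long to wait before trying again. So we sample repeatedly, with growing search radii. A dense region could then be flooded many times. To prevent this, each search discards the edges and nodes that it has shown to be unnecessary for connectivity. We have to prove that this does not increase the diameter too much, and that the parts left behind are cheap to search again.

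We now give the details. Let
$$\kappa=\max\{64,K\},\qquad \lambda=\kappa^2,\qquad \gamma=\kappa^{12},\qquad R_i=\gamma^i .$$
The algorithm works in phases $i=0,1,\dots$, and phase $i$ lasts $2R_i+1$ rounds. Nodes and edges that have not been discarded are {\em live}. Each live node $v$ has a weight $w(v)$, initially 1. Discarded nodes and edges take part only in the final announcement. In each phase, live nodes form rooted trees called {\em cells}. A node is {\em covered} in a phase once it belongs to a cell of that phase.

\begin{algorithm}[ht]
\caption{{\tt Prune}, phase $i$, with $R=R_i$}
\begin{enumerate}
\item Each live node $v$ becomes a {\em source} with probability $\min\{1,\kappa w(v)/L\}$. A source $v$ draws a start time $\alpha_v$ uniformly from $\{1,\dots,R\}$.
\item At the end of round $t\le R$ of the phase, an uncovered live node that has just received a message joins the cell of one of the senders, as its child. A source $v$ with $\alpha_v=t$ that is still uncovered becomes the root of a new cell. In round $t+1$, each newly covered node sends the label of its root on all its live edges, and marks the copy sent to its parent.
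\item After round $R+1$, every non-tree edge with both ends in the same cell is discarded.
\item In each of the next $R$ rounds, every covered non-root node whose only live edge leads to its parent sends its weight to the parent. The parent adds it to its own weight. The sender and this edge are discarded.
\item A live node without live edges declares itself the leader.
\end{enumerate}
\end{algorithm}

Let $H_i$ be the live graph at the start of phase $i$. Let $d_i$ be its distance function, $\Delta_i$ its diameter, and $z_i$ the number of sources in phase $i$. Weights always sum to $n$. Hence, conditioned on any outcome of the earlier phases,
\begin{equation}\label{sources}
\E[z_i]\le\lambda,\qquad \E[z_i^2]\le(\lambda+1)^2,\qquad \Pr[z_i=0]\le e^{-\kappa}\le\frac1{4\gamma}.
\end{equation}
A node $v$ is covered in phase $i$ if and only if the minimum of $\alpha_u+d_i(u,v)$ over all sources $u$ is at most $R_i$. In that case its root $u$ attains the minimum, and the depth of $v$ in its cell is $d_i(u,v)<R_i$. A set of nodes is {\em split} in a phase if some cell meets it without containing it.

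\begin{lemma}\label{phase}
Fix any outcome of the phases before phase $i$.
\begin{enumerate}
\item $H_{i+1}$ is connected, and $\Delta_{i+1}\le\Delta_i+2z_i\min\{R_i,\Delta_i\}$.
\item A ball of radius $r\ge1$ in $H_i$ is split in phase $i$ with probability at most $5\lambda r/R_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take a shortest path in $H_i$. For each cell in turn, replace the part between the first and the last visit to this cell by a path in its tree. Each replacement adds at most $2\min\{R_i,\Delta_i\}$ edges, and the resulting path survives Step 3. Step 4 removes leaves, which preserves distances between the remaining nodes.

2. Let $x$ be the center of the ball. For a node $u$, let $M_u$ be the minimum of $R_i$ and of the numbers $\alpha_{u'}+d_i(u',x)$ over all sources $u'\ne u$. If the cell rooted at $u$ contains some node of the ball, then $\alpha_u+d_i(u,x)\le M_u+2r$. If it misses some node of the ball, then that node is uncovered or lies in another cell, and so $\alpha_u+d_i(u,x)\ge M_u-2r$. Thus this cell can split the ball only if $u$ is a source and $\alpha_u$ takes one of at most $4r+1$ values, determined by the choices of the other nodes. Summing over $u$ gives the bound $\lambda(4r+1)/R_i$.
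\end{proof}

\begin{theorem}\label{main}
In every labeled network with $L\le n\le N$, Algorithm {\tt Prune} elects a leader with probability $1$. It works in expected time $O(K^{40}D)$ and sends at most $20m$ messages in expectation.
\end{theorem}

\begin{proof}
The live graph stays connected, so a node that declares itself the leader is the only live node. This happens exactly when one cell covers the whole live graph. We call that cell {\em final}.

We first estimate the time. Let $\pi_i$ be the probability that phase $i$ is executed. Put $x_i=\Delta_i/R_i$ if it is executed, and $x_i=z_i=0$ otherwise. Let $h$ be the least index with $R_h\ge D$, so that $R_h\le\gamma D$. By Lemma \ref{phase},
$$x_h\le1+2\sum_{j<h}z_j\gamma^{j-h}\qquad\mbox{and}\qquad x_{i+1}\le(1+2z_i)x_i/\gamma .$$
By (\ref{sources}) and the triangle inequality in $L^2$, we get $\E[x_h^2]\le4$ and $\E[x_{i+1}^2]\le(2\lambda+3)^2\gamma^{-2}\E[x_i^2]\le\E[x_i^2]/(2\gamma)$.

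Phase $i$ is the last one if it has a source and the set of all live nodes is not split. This set is a ball of radius $\Delta_i$. Using $5\lambda x\le1/(4\gamma)+25\lambda^2\gamma x^2$ on the event that phase $i$ is executed, we obtain
$$\pi_{i+1}\le\frac{\pi_i}{4\gamma}+5\lambda\E[x_i]\le\frac{\pi_i}{2\gamma}+25\lambda^2\gamma\,\E[x_i^2].$$
For $i\ge h$ this gives $\pi_{i+1}R_{i+1}\le\pi_iR_i/2+100\lambda^2\gamma^2R_h2^{h-i}$. Hence $\sum_i\pi_iR_i=O(\lambda^2\gamma^3D)=O(K^{40}D)$. This proves the time bound, and also termination with probability 1.

We now count messages. For a cell $Q$ of phase $j$, let $E(Q)$ be the set of edges of $H_j$ with at least one end in $Q$. Let $Z=\sum_Q|E(Q)|$, where the sum is over the cells of all phases. The algorithm sends at most $3Z+2m$ messages, including the announcement. Each phase contributes at most $2m$ to $Z$, so $\E[Z]$ is finite. It remains to show that $\E[Z]\le6m$.

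Consider a non-final cell $Q$ of phase $j$, with root $u$. For $i>j$, put $s_{ij}=\sqrt{R_iR_j}$, and let $X_i(Q)$ be the ball of radius $2s_{ij}$ around $u$ in $H_i$. Let $i(Q)$ be the first phase $i>j$ in which a node of $X_i(Q)$ is covered. The node $u$ stays live until then, and $i(Q)$ exists because the last phase covers all live nodes.

The edges of $E(Q)$ that survive phase $j$ form a connected subgraph in which all nodes are within distance $R_j$ of $u$. An edge can be discarded only when its ends are covered. By induction, in the phases strictly between $j$ and $i(Q)$, this subgraph has no covered node and remains intact.

Call a cell $Q$ of phase $j$ {\em bad} if $z_j>\kappa^3$, or if $Q$ is not final and $X_{i(Q)}(Q)$ is split in phase $i(Q)$. All other cells are {\em good}. We use two claims.

\begin{claim}\label{bad}
$\E\big[\sum_{Q\ {\rm bad}}|E(Q)|\big]\le\E[Z]/4$.
\end{claim}

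To prove the claim, first fix the outcome of phases $0,\dots,j$ and a non-final cell $Q$ of phase $j$. By Lemma \ref{phase}, the probability that $X_{i(Q)}(Q)$ is split is at most $\sum_{i>j}10\lambda s_{ij}/R_i\le20\kappa^{-4}$. Such cells thus contribute at most $20\kappa^{-4}\E[Z]$.

Next fix the outcome of the phases before $j$, and an edge $e$ of $H_j$. Say that $u$ {\em reaches} $e$ if $u$ is a source and $\alpha_u+d_j(u,v)\le R_j$ for an end $v$ of $e$. If some node reaches $e$, then $e$ lies in one or two sets $E(Q)$ of phase $j$, and otherwise it lies in none. Order the nodes, and condition on $u$ being the first node that reaches $e$. Nodes choose independently, so this makes no other node more likely to be a source. The conditional expectation of $z_j$ is therefore at most $\lambda+1$, and the conditional probability of $z_j>\kappa^3$ is at most $2/\kappa$. Hence cells of phases with $z_j>\kappa^3$ contribute at most $(4/\kappa)\E[Z]$. Since $\kappa\ge64$, the claim follows.

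\begin{claim}\label{good}
In every terminating execution, $\sum_{Q\ {\rm good}}|E(Q)|\le3m+Z/4$.
\end{claim}

We count pairs $(Q,e)$ with $Q$ good and $e\in E(Q)$. Call such a pair {\em lasting} if $Q$ is not final and $e$ is still live after phase $i(Q)$. If the pair is not lasting, then the phase of $Q$ is one of the last two phases in which $e$ is live and has a covered end. In the last of them, both ends of $e$ lie in one cell. Hence there are at most $3m$ pairs that are not lasting.

Now let $Q$ be a good non-final cell of phase $j$ with root $u$, and let $i=i(Q)$ and $s=s_{ij}$. The ball $X_i(Q)$ is contained in one cell $Q'$ of phase $i$. If $(Q,e)$ is lasting, then $e$ survived Step 3 of phase $i$, so it joins some node $v$ to its parent in $Q'$. It also survived Step 4, so some node of the subtree of $v$ has a neighbor in $H_i$ outside $Q'$. This neighbor is at distance more than $2s$ from $u$, whereas $d_i(u,v)\le R_j\le s$. Therefore the subtree of $v$ has at least $s$ nodes.

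Subtrees of nodes of equal depth are disjoint, and $Q'$ has at most $|E(Q')|$ non-root nodes. So at most $|E(Q')|/s$ such nodes $v$ have any given depth. Depth in $Q'$ equals distance from its root, and $d_i(u,v)\le R_j$, so at most $2R_j+1\le3R_j$ depths occur. Thus $Q$ belongs to at most $3\kappa^{-6(i-j)}|E(Q')|$ lasting pairs, which we charge to $Q'$. Each phase has at most $\kappa^3$ good cells, so the total charge to $Q'$ is at most $6\kappa^{-3}|E(Q')|\le|E(Q')|/4$. This proves the claim.

The two claims give $\E[Z]\le3m+\E[Z]/2$, and hence $\E[Z]\le6m$.
\end{proof}

When $K$ is large, the uncertainty can be paid for in messages instead of time.

\begin{theorem}\label{fast}
In labeled networks with $L\le n\le N$, a leader can be elected with probability $1$ in expected time $O(D)$, with $O(m\log(2K))$ expected messages.
\end{theorem}

\begin{proof}
Each node becomes a candidate with probability $\min\{1,\kappa/L\}$, and the candidates start {\tt Waves}. An independent copy of {\tt Prune} runs in parallel. Its last live node does not declare itself the leader. Instead, if it has seen no wave, it starts a wave ranked below all others. This wave wins exactly when there was no candidate, so there is always exactly one winner. The announcement of the winner stops both procedures. It travels at full speed, so no node is affected by the stopping of others before it stops itself.

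There are at most $\kappa^2$ candidates in expectation. The message bound follows from Proposition \ref{waves}, Jensen's inequality and Theorem \ref{main}. The probability of having no candidate is at most $e^{-\kappa}$, so the expected time is $O(D)+e^{-\kappa}\cdot O(\kappa^{40}D)=O(D)$.
\end{proof}

\noindent
{\bf Remark.} Both theorems hold for anonymous networks, with the same asymptotic bounds and with error probability at most $N^{-b}$, for any constant $b\ge1$. Choose a constant $c$ such that the expected time is at most $N^{c-b-1}$. Let nodes draw labels from $\{1,\dots,N^{c+4}\}$ and halt after at most $N^c$ rounds. Two labels coincide with probability at most $N^{-c-2}$, so this event adds $O(1)$ to the expected time and $O(m)$ to the expected number of messages. Given distinct labels, the time limit is exceeded with probability at most $N^{-b-1}$.

\medskip
We next show that no other knowledge of the same size does better. An algorithm that cannot rule out a ring size must communicate on the time scale of that size, and different scales need different messages.

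\begin{theorem}\label{knowledge}
Let $N\ge8L$, and let $\tau\ge2$ be an integer. Suppose that an algorithm gets $L$, $N$ and at most $a\ge0$ bits of advice, and elects in all rings $\cC_n$, $L\le n\le N$, in expected time at most $\tau D$ and with error probability at most $1/50$. Then, in one of these rings, its expected number of messages is $\Omega\big(n(1+2^{-a}\log K/\log\tau)\big)$.
\end{theorem}

\begin{proof}
Consider the sizes $n_j=8L(200\tau)^j\le N$, for $j\ge0$. Their number is $h=\Omega(1+\log K/\log\tau)$. At least $\lceil h/2^{a+1}\rceil$ of these rings get the same advice. Let $\cC_n$ be the largest of them. By Markov's inequality, the algorithm elects in each $\cC_{n_j}$ by time $25\tau n_j$ with probability at least $24/25$. For each ring $\cC_{n_j}$ with the common advice, Proposition \ref{silence} gives at least $n/600$ expected messages in $\cC_n$ in the rounds of the interval $(n_j/8,\,25\tau n_j]$. These intervals are disjoint.
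\end{proof}

With $a$ bits, the oracle can indicate an interval containing $n$ whose endpoints have ratio at most $N^{2^{-a}}$. Theorems \ref{main} and \ref{fast}, the remark, and Theorem \ref{knowledge} with $L=1$ now give the following.

\begin{corollary}
Consider anonymous networks with at most $N$ nodes, advice of size $a$, and error probability at most $1/50$.
\begin{enumerate}
\item For expected time $O(D)$, the best possible bound on the expected number of messages per edge is $\Theta(1+2^{-a}\log N)$.
\item For $O(m)$ expected messages, the best possible bound on the expected time is $D\cdot N^{\Theta(2^{-a})}$, up to a constant factor.
\end{enumerate}
Expected time $O(D)$ and $O(m)$ expected messages can be achieved together if and only if $a\ge\log\log N-O(1)$.
\end{corollary}

\section{Election with bounds that hold with high probability or always}

In this section the network is a ring of known size $n$, and $\tau\ge2$ is an integer. Recall $F_1$ and $F_2$ from (\ref{F}). Multiplying $\tau$ by a constant changes them by at most a constant factor. We begin with the upper bounds, in which a message holds at most a label and a counter.

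\begin{theorem}\label{upper}
In a ring of known size $n$, a leader can be elected in time $O(\tau n)$
\begin{enumerate}
\item with $O(nF_1)$ messages, with probability at least $1-\delta$, if the ring is anonymous;
\item with $O(nF_2)$ messages, deterministically, if nodes have distinct labels from $\{0,\dots,U-1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $\Lambda=\ln(3/\delta)$ and $q=\lceil3\Lambda/\ln\tau\rceil$. If $q\ge n$, all nodes are candidates. Otherwise we use $\tau$ periods of $n$ rounds. At the start of each period, each node becomes a candidate with probability $\Lambda/(\tau n)$. Candidates flood a signal that cancels the later periods, at a cost of at most $2n$ messages. The probability of having no candidate is at most $e^{-\Lambda}=\delta/3$. Condition on the successful period and on its first candidate in a fixed order of the nodes. The probability of $q$ or more further candidates is at most $(e\Lambda/(\tau q))^q\le\tau^{-q/2}\le\delta/3$. Candidates draw labels from a range of size $\lceil3q^2/\delta\rceil$, and these are distinct with probability at least $1-\delta/3$. Then they run {\tt Duel}$(\max\{1,\lfloor n/q\rfloor\})$.

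2. Write labels with $d$ digits in base $b$, and fix $1\le r\le n$. Initially all nodes are candidates. For each digit position we use $b$ periods of $r$ rounds. In period $z$, the remaining candidates whose digit is $z$ send a signal to distance $r$ in both directions. A signal stops when it meets a sender of the same period, and any other candidate that receives it withdraws. Senders of different periods are more than $r$ apart. Hence the senders survive, and each edge carries at most one signal per direction for each digit position. Two survivors within distance $r$ have the same digit. So after $dbr$ rounds and at most $2dn$ messages, between 1 and $n/r$ candidates remain. They run {\tt Duel}$(r)$.

Taking $d=\lceil\sqrt{\log U}\rceil$, $b=2^d$ and $r=\lfloor n/(db)\rfloor$ gives time $O(n)$ and $O(n\sqrt{\log U})$ messages, provided that $r\ge1$. Running {\tt Duel}$(1)$ alone gives $O(n\log n)$ messages, which also covers the case $r=0$. The last term of $F_2$ can be the smallest only if $\log\tau\ge\sqrt{\log U}$. Then we take $b=\lceil\sqrt\tau\rceil$, $d=\lceil2\log U/\log\tau\rceil\le2\log\tau+1$ and $r=n$.
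\end{proof}

We now turn to the lower bounds. The idea is to restrict the seeds in stages. At each stage the ring is divided into equal blocks, and up to some time every block has been influenced only by adjacent blocks. A leader cannot be elected from such local information, so some block must later carry many messages. We force this to happen in one block out of every 19, almost simultaneously, before any of these blocks can silence the others. This costs $\Omega(n)$ messages and restores the initial situation, with blocks 19 times longer.

Two devices make this work. We round time to slots as long as a block, so that the probability of the forced event does not depend on $n$. We also handle interactions across the borders of blocks by forbidding a small fraction of adjacent pairs.

Let $n$ be of the form $8\cdot19^j$, and fix an algorithm for $\cC_n$. We assume that seeds are uniform in a finite set $\Sigma$. This loses no generality: stopping nodes that use too many random bits lowers the probability of success by an arbitrarily small amount, and our bounds do not depend on $\Sigma$. Fix $J\ge1$ such that $k=19^{J+1}\le n/8$. For $0\le i\le J$, put
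$$\ell_i=19^in/k,\qquad k_i=n/\ell_i,\qquad \epsilon_i=10^{7i}k^{-10}.$$
Since $10^7<19^6$, we have $\epsilon_i\le19^{-6}k^{-4}$.

Consider a nonempty set $A\subseteq\Sigma^{\ell_i}$ of {\em tiles} and a set $B\subseteq A^2$ of {\em forbidden pairs}. A {\em tiling} is a cyclic sequence $x=(x_0,\dots,x_{k_i-1})$ of tiles. It assigns the seeds $x_j$ to the $j$th block of $\ell_i$ consecutive nodes, and so it determines an execution. A tiling is {\em legal} if no pair $(x_j,x_{j+1})$ is forbidden. Rotating a tiling preserves legality and rotates the execution. In a {\em random tiling}, tiles are independent and uniform in $A$. We call $(A,B,t)$ a {\em system of level $i$} if it has the following properties.
\begin{description}
\item[P1.] $|B|\le\epsilon_i|A|^2$.
\item[P2.] If two legal tilings agree at positions $j-1$, $j$ and $j+1$, then the nodes of block $j$ have the same histories at time $t$ in both.
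\item[P3.] In every legal tiling, at least $in/76$ messages are sent by time $t$.
\end{description}
The triple $(\Sigma^{\ell_0},\emptyset,0)$ is a system of level 0.

\begin{lemma}\label{step}
Let $(A,B,t)$ be a system of level $i<J$. Suppose that, in a random tiling, the algorithm elects by time $\tau n$ with probability at least $1-1/(8k^2)$. Then there is a system $(A',B',t')$ of level $i+1$ with $A'\subseteq A^{19}$ and $|A'|\ge|A|^{19}/(\tau k^{11})$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_i$, $\epsilon=\epsilon_i$, $\eta=504\epsilon$ and $S=\tau k$. For $1\le s\le S$, {\em slot} $s$ consists of rounds $t+(s-1)\ell+1,\dots,t+s\ell$. Note that $t+S\ell\ge\tau n$. A block is {\em busy after slot $s$} if at least half of its $\ell-1$ inner edges are used in rounds $t+1,\dots,t+s\ell$. Let $f(x)$ be the first slot after which some block of the tiling $x$ is busy, and let $f(x)=\infty$ if there is none.

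\begin{claim}\label{local}
Let $x$ and $y$ be legal tilings that agree at positions $j-3,\dots,j+3$, and let $1\le s\le\min\{f(x),f(y),S\}$. Then the nodes of block $j$ have the same histories at time $t+s\ell$ in both.
\end{claim}

By P2, blocks $j-2,\dots,j+2$ have the same histories at time $t$ in both executions. During the first $s-1$ slots, each execution uses fewer than half of the inner edges of each block. So each of the blocks $j-2$ and $j+2$ has an inner edge that neither execution uses in these slots. By induction on rounds, the nodes between these two edges have the same histories at time $t+(s-1)\ell$. They include blocks $j-1$, $j$ and $j+1$. In $\ell$ more rounds, no difference can reach block $j$. This proves the claim.

We use it to express $f$ in local terms. For $w\in A^7$, let $\sigma(w)$ be the least $s\le S$ for which there is a legal tiling $y$ with $(y_{-3},\dots,y_3)=w$ and $f(y)=s$, whose block 0 is busy after slot $s$. Let $\sigma(w)=\infty$ if there is no such $s$. For a sequence $x$ of tiles, write $\sigma_j=\sigma(x_{j-3},\dots,x_{j+3})$. For every legal tiling $x$:
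\begin{enumerate}
\item[(a)] $f(x)\ge\min_j\sigma_j$;
\item[(b)] if $\sigma_j=s\le\min\{f(x),S\}$, then block $j$ of $x$ is busy after slot $s$.
\end{enumerate}
For (a), take a rotation of $x$ as $y$. For (b), apply Claim \ref{local} to $x$ and a rotation of the tiling $y$ that defines $\sigma_j$.

In the rest of the proof, probabilities refer to independent uniform tiles from $A$.

\begin{claim}\label{must}
$\Pr[\sigma_0\le S]\ge\eta$.
\end{claim}

Suppose not. Call a tiling $x$ {\em calm} if it is legal and $f(x)=\infty$. By P1 and (a), a random tiling is calm with probability at least $1-505k\epsilon\ge1-1/(8k^2)$. By Claim \ref{local}, there is a function $g:A^7\to\{0,1,\dots\}$ such that, in every calm tiling, block $j$ has exactly $X_j=g(x_{j-3},\dots,x_{j+3})$ declared leaders at time $\tau n$. Hence $\Pr[\sum_jX_j=1]\ge1-\zeta$, where $\zeta=1/(4k^2)$. By symmetry, $\Pr[X_j\ge1]\ge(1-\zeta)/k$. The variables $X_0$ and $X_7$ are independent, so $\zeta\ge(1-\zeta)^2/k^2$. This is false, and the claim follows.

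Let $s^*$ be the least slot for which $q=\Pr[\sigma_0\le s^*]$ is at least $\eta$. Then $\Pr[\sigma_0<s^*]<\eta$. For $s\le s^*$, let $A_s$ be the set of words $(x_{-9},\dots,x_9)\in A^{19}$ that contain no forbidden adjacent pair, and in which $\sigma_0=s$ and $\sigma_j\ge s$ for all $|j|\le6$.

\begin{claim}\label{slot}
For some $s\le s^*$, we have $\Pr[A_s]\ge\Pr[\sigma_0=s]/56+q/(56S)$.
\end{claim}

To prove the claim, consider a two-way infinite sequence of independent tiles. Call a position $j$ {\em early} if $\sigma_j\le s^*$ and $\sigma_j\le\sigma_{j'}$ whenever $|j-j'|\le6$. The variable $\sigma_0$ is independent of each $\sigma_j$ with $|j|\ge7$. So, with probability at least $q(1-12\eta)$, we have $\sigma_0\le s^*$ and $\sigma_j\ge s^*$ for all $7\le|j|\le12$. In that case, a position that minimizes $\sigma_j$ over $|j|\le6$ is early. By shift invariance, position 0 is early with probability at least $q(1-12\eta)/13\ge q/14$. A forbidden pair occurs within positions $-9,\dots,9$ with probability at most $18\epsilon\le q/28$. Therefore $\sum_{s\le s^*}\Pr[A_s]\ge q/28$. The right-hand sides in the claim sum to at most $q/28$ over $s\le s^*$, which proves it.

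Fix such an $s$, and put $A'=A_s$ and $t'=t+s\ell$. We have $\Pr[A']\ge\eta/(56S)\ge1/(\tau k^{11})$, as required. For $u,v\in A'$, form the word consisting of the last six tiles of $u$ followed by the first six tiles of $v$. Put $(u,v)$ in $B'$ if the middle pair of this word is in $B$, or if one of its six subwords $w$ of seven consecutive tiles has $\sigma(w)<s$.

We verify P1. The last six tiles of a word in $A^{19}$ are independent of $\sigma_0$. For any event $W$ that depends only on them, Claim \ref{slot} gives
$$\Pr[W\mid A']\le\frac{\Pr[W]\,\Pr[\sigma_0=s]}{\Pr[A']}\le56\Pr[W].$$
The same holds for the first six tiles. Hence $|B'|/|A'|^2\le56^2(\epsilon+6\eta)<10^7\epsilon=\epsilon_{i+1}$.

Now take a legal tiling for $(A',B')$, and read it as a tiling $x$ by the old tiles. It is legal for $(A,B)$. Any seven consecutive old tiles either lie in one new tile or cross one border between new tiles, so $\sigma_j\ge s$ for all $j$. By (a), $f(x)\ge s$. Property P2 now follows from Claim \ref{local}. By (b), the middle old block of each new block is busy after slot $s$, so it carries at least $(\ell-1)/2\ge\ell/4$ messages in rounds $t+1,\dots,t'$. There are $n/(19\ell)$ such blocks. This adds at least $n/76$ messages to those sent by time $t$, and proves P3.
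\end{proof}

Suppose that the lemma has been applied $i$ times with the same $\tau$, starting from level 0, and put $\theta=1/(\tau k^{11})$. Each application replaces 19 independent tiles by a uniform element of a subset of density at least $\theta$. We will use three consequences.
\begin{enumerate}
\item[(i)] Independent uniform seeds form a tiling of level $i$ with probability at least $\theta^{k_1+\dots+k_i}\ge\theta^k$. Conditioned on this event, they form a random tiling of level $i$.
\item[(ii)] Suppose that an event depends on at most $c$ blocks of level 0, and has probability $p$ for independent uniform seeds. Then it has probability at most $\theta^{-ci}p$ in a random tiling of level $i$, because it depends on at most $c$ tiles at each level.
\item[(iii)] A random tiling of level $i$ is legal with probability at least $1-k\epsilon_i>1/2$.
\end{enumerate}

\begin{theorem}\label{lower}
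Let $n$ be a sufficiently large integer of the form $8\cdot19^j$.
\begin{enumerate}
\item Let $0<\delta\le10^{-3}$. If, with probability at least $1-\delta$, an algorithm elects in $\cC_n$ by time $\tau n$ and sends at most $Mn$ messages, then $M=\Omega(F_1)$.
\item Let $U\ge n^3$. If a deterministic algorithm elects in $\cC_n$ by time $\tau n$ and sends at most $Mn$ messages, for every assignment of distinct labels from $\{0,\dots,U-1\}$, then $M=\Omega(F_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Part 2, the seeds are independent uniform labels, which are distinct with probability at least $1-1/n$. In both parts, Proposition \ref{silence} shows that at least $n/600$ edges are used in expectation. This expectation is at most $Mn+n/1000$, so $M\ge1/1500$. It is thus enough to prove $F_1=O(M+1)$ and $F_2=O(M+1)$, respectively. Take $J=\lfloor76M\rfloor+1$ and $k=19^{J+1}$. If $k>n/8$, then $\log n=O(M+1)$ and we are done. So assume $k\le n/8$. By P3, more than $Mn$ messages are sent in every legal tiling of a system of level $J$.

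1. Suppose that $\delta<\theta^k/(8k^2)$. By (i), the hypothesis of Lemma \ref{step} holds at each level in turn, and we obtain a system of level $J$. By (i) and (iii), the algorithm sends more than $Mn$ messages with probability at least $\theta^k/2>\delta$, a contradiction. Hence
$$\log(1/\delta)\le k\log(\tau k^{11})+\log(8k^2)\le k^2\log\tau,$$
and $F_1=O(\log k)=O(M+1)$.

2. Suppose that $8k^2\theta^{-2J}\le U^{1/3}$. By (ii), a random tiling of level $i\le J$ has two equal labels with probability at most $n^2\theta^{-2i}/U\le1/(8k^2)$. So Lemma \ref{step} again applies at each level. By (iii), some legal tiling of level $J$ has distinct labels, a contradiction. Hence
$$\log U<3\log(8k^2\theta^{-2J})=O(J^2+J\log\tau).$$
It follows that $\sqrt{\log U}=O(J)$ or $\log U/\log\tau=O(J)$, and so $F_2=O(M+1)$.
\end{proof}

Part 1 concerns a single network, so no advice can help. It also applies to labeled rings with $U\ge n^3$, with $\delta+1/n$ in place of $\delta$, by including a random label in each seed. We next show that the bound on messages in Theorem \ref{main} cannot be made to hold with high probability, even if the time bound stays in expectation.

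\begin{theorem}\label{mixed}
For all constants $M,C\ge1$ there is a constant $\delta>0$ with the following property. For all sufficiently large $n$ of the form $8\cdot19^j$, every algorithm with expected time at most $Cn$ in $\cC_n$ fails or sends more than $Mn$ messages with probability at least $\delta$.
\end{theorem}

\begin{proof}
Take $J$ and $k$ as in the previous proof. Define $P_0=1$, $\tau_i=\lceil16Ck^2/P_i\rceil$ and $P_{i+1}=P_i(\tau_ik^{11})^{-k}$, and let $\delta=P_J/(32k^2)$. None of these numbers depends on $n$. Suppose that the probability in the statement is smaller than $\delta$. Restrict to finite seeds, changing the execution with probability at most $\delta$. By Markov's inequality, the probability of not electing by time $\tau_in$ is at most $2\delta+C/\tau_i\le P_i/(8k^2)$. Hence, if the seeds form a tiling of level $i<J$ with probability at least $P_i$, then Lemma \ref{step} applies with $\tau=\tau_i$, and they form a tiling of level $i+1$ with probability at least $P_{i+1}$. By induction we reach level $J$. Then more than $Mn$ messages are sent with probability at least $P_J/2>2\delta$, a contradiction.
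\end{proof}

We finally return to the setting of \cite{DP}, where algorithms are deterministic and symmetry has to be broken by the network itself. The {\em view} of a node at depth $r$ records the ports and degrees along all walks of length at most $r$ from it. The {\em election index} is the least depth at which all views are distinct.

\begin{proposition}
Let $n$ be a sufficiently large integer of the form $8\cdot19^j$, and let $\phi$ be an integer with $3\log n\le\phi\le\log^2n$. Consider a deterministic algorithm that knows $n$ and $\phi$, and elects in time $O(n)$ in all anonymous $n$-node rings of election index at most $\phi$. Then it sends $\Omega(n\sqrt\phi)$ messages in one of them.
\end{proposition}

\begin{proof}
Let the seed $b_v\in\{0,1\}$ of node $v$ be its clockwise port. Nodes of $\cC_n$ can simulate the algorithm by renaming their ports accordingly. If $u\ne v$ have equal views at depth $\phi$, then either $b_{u+r}=b_{v+r}$ for all $|r|\le\phi$, or $b_{u+r}\ne b_{v-r}$ for all $|r|\le\phi$. Each of these two systems of conditions is unsatisfiable, or ties each of at least $2\phi+1$ bits to another bit. So it holds with probability at most $2^{-\phi}$. If $k\le\sqrt n$, it depends on at most four blocks of level 0.

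By (ii), a random tiling of level $i\le J$ has election index larger than $\phi$ with probability at most $n^2\theta^{-4J}2^{-\phi}\le\theta^{-4J}2^{-\phi/3}$. Take $J=\lfloor c\sqrt\phi\rfloor$ for a sufficiently small constant $c>0$. As $\tau$ is constant, we get $k\le\sqrt n$, and this probability is at most $1/(8k^2)$. Lemma \ref{step} thus applies at each level. By (iii), some legal tiling of level $J$ has election index at most $\phi$, and at least $Jn/76$ messages are sent in it.
\end{proof}

\section{Conclusion}

Election can be optimal in both time and messages in expectation, and a constant-factor estimate of the size is the right amount of knowledge for this. It cannot be optimal in both with high probability, whatever the nodes know about the network.

One combination remains open: time $O(D)$ with high probability, together with $O(m)$ messages in expectation. Theorem \ref{mixed} rules out the opposite combination. Moreover, the algorithms of Section 4 are specific to rings. We do not know whether time $O(D)$ and $O(m\log\log n)$ messages can both be guaranteed with high probability in all networks. Finally, we have not optimized the exponent of $K$ or the constant in the time bound of Theorem \ref{main}, and the latter is very large.

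\end{document}
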